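\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Gc}{G_{\mathrm{can}}}
\newcommand{\Gm}{G_{\mathrm{mic}}}
\newcommand{\Sd}{S^{\downarrow}}
\newcommand{\cP}{\mathcal{P}}

\title{An extensive entropy can reproduce thermodynamics\\ if and only if phase space grows rapidly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsallis and Cirto argued that Boltzmann-Gibbs (BG) statistical mechanics is sufficient but not necessary for thermodynamics and its Legendre structure. We turn this thesis into a necessary and sufficient condition on the number $W(N)$ of admissible states. An extensive entropy whose canonical potential is, for all energy spectra, the Legendre transform of its microcanonical entropy exists if and only if $W(\lambda N)/W(N)\to\infty$ for every $\lambda>1$. It can be chosen concave, and is then unique up to $o(N)$. Thus $S_\delta$ succeeds in the stretched-exponential class, whereas no functional succeeds in the power-law class. We also prove that an unbounded Lesche-stable group entropy either is a function of the BG entropy or grows between two powers of the number of states. Consequently no concave, composable and stable entropy is extensive for any growth law between polynomial and exponential. We illustrate the theory with $d$-dimensional lattice models, for which we prove that the thermodynamical limit exists for every finite-range interaction, with an exactly known index $\delta$.
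\end{abstract}

\section{Introduction}

In the preface to his book of 1902, Gibbs described what statistical mechanics has to account for~\cite{Gibbs}:

\begin{quote}
\emph{The laws of thermodynamics, as empirically determined, express the approximate and probable behavior of systems of a great number of particles} [\dots]
\end{quote}

There are two ways to reach those laws. One may count the states available at a given energy, which gives the microcanonical entropy. Or one may optimize an entropic functional over all probability distributions at a given temperature, which gives the canonical free energy. In the BG theory, when the number $N$ of elements is large, the second quantity is the Legendre transform of the first (see~\cite{Touchette}). This is why the two ways describe a single thermodynamics.

Tsallis and Cirto~\cite{TC} maintained that other entropies can do the same job. Strong correlations may reduce the number $W(N)$ of admissible states to a power or a stretched exponential of $N$. The BG entropy is then not extensive, but $S_q$ or $S_\delta$ is. They verify this at equal probabilities, and infer the Legendre structure from a scaling argument.

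Extensive functionals are now known for very general growth laws~\cite{HT,KHT,TempJ,Korbel}. The passage from extensivity to thermodynamics is less well understood. Formal Legendre identities hold for essentially any maximized functional~\cite{PP}, so they cannot decide whether the two ways agree. Tsallis and Jensen~\cite{TsJ} left the Legendre structure of their black-hole entropy as an open question. The recent thermodynamics of group entropies by Jensen, Jizba and Tempesta~\cite{JJT} takes the equivalence of ensembles as an assumption.

In what follows we settle when the two ways agree, for every growth law and with no assumption on the form of the functional. This proves the thesis of~\cite{TC} for all rapidly growing $W$, and shows that it fails, in this sense, for all others. We then identify the further requirement which makes the BG entropy necessary.

\section{What may be asked of an entropy}

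Let $\cP_n$ be the set of probability distributions on $n$ states, and let $u_n$ be the uniform one. By an \emph{entropic functional} we mean a function $S\ge0$ of the distribution which is unchanged when states are relabelled or states of zero probability are added, and for which
\begin{equation}
\Lambda(n)\equiv S(u_n)
\end{equation}
is nondecreasing, with $\Lambda(1)=0$. A \emph{growth law} is a nondecreasing unbounded sequence $W(N)$ of positive integers. The functional is \emph{extensive} if $\Lambda(W(N))/N$ has a finite positive limit. In general arguments we choose units so that this limit is $1$.

We say that $S$ has \emph{trace form} if $S(p)=\sum_ip_i\Lambda(1/p_i)$, with $\Lambda$ nondecreasing on $[1,\infty)$. The examples of~\cite{TC}, for which see also~\cite{Tsallis88,TC13}, are
\begin{equation}
S_{BG}=\sum_ip_i\ln\frac1{p_i},\qquad
S_q=\sum_ip_i\ln_q\frac1{p_i},\qquad
S_\delta=\sum_ip_i\Big(\ln\frac1{p_i}\Big)^{\delta},
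\end{equation}
where $\ln_qx=(x^{1-q}-1)/(1-q)$. They are extensive, respectively, for $W\sim\mu^N$, for $W\sim N^\rho$ with $q=1-1/\rho$, and for $W\sim\nu^{N^\gamma}$ with $\delta=1/\gamma$.

Let the $W=W(N)$ states have energies $E_1\le\dots\le E_W$. These may include terms due to external fields, so that the discussion covers all thermodynamical potentials. Let $\Omega(E)$ be the number of states with $E_i\le E$. At temperature $T>0$ the two ways give
\begin{align}
\Gm&=\min_{E\ge E_1}\big[E-T\Lambda(\Omega(E))\big]=\min_{n\le W}\big[E_n-T\Lambda(n)\big],\label{mic}\\
\Gc&=\inf_{p\in\cP_W}\Big[\sum_ip_iE_i-TS(p)\Big].\label{can}
\end{align}
We call $S$ \emph{thermodynamical} for the growth law $W$ if it is extensive and
\begin{equation}\label{thermo}
\Gm-\Gc=o(NT)
\end{equation}
for every sequence of spectra and temperatures with $\max_i|E_i|=O(NT)$. Since $T$ may depend on $N$, the scalings $T\propto L^\theta$ and $G\propto L^{d+\theta}$ of~\cite{TC} are included.

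Two further properties will be needed. A functional is \emph{composable} if $S(p\otimes r)=\Phi(S(p),S(r))$ for all $p,r$ and some function $\Phi$. It is \emph{stable} in the sense of Lesche~\cite{Lesche} if
\begin{equation}\label{stable}
|S(p)-S(p')|\le\omega(\|p-p'\|_1)\,\Lambda(n)\qquad(n\ge1;\ p,p'\in\cP_n),
\end{equation}
where $\omega$ is nondecreasing and $\omega(\eta)\to0$ as $\eta\to0$. Both $S_{BG}$ and $S_q$ with $0<q<1$ are concave, composable and stable~\cite{Lesche,Abe}.

Table~\ref{tab} summarizes what our results say about the three classes of~\cite{TC}.

\begin{table}[h]
\centering
\caption{Continuous, concave and extensive functionals having the further properties shown. ``None'' excludes functionals of every form. The entries in the first and last columns are unique up to units and $o(N)$.}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
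$W(N)$ & thermodynamical & composable & composable and\\[-1mm]
 & & and stable & thermodynamical\\\hline
$\sim\mu^N$ $(\mu>1)$ & $S_{BG}$ & $S_{BG}$ & $S_{BG}$\\\hline
$\sim\nu^{N^\gamma}$ $(\nu>1,\ 0<\gamma<1)$ & $S_\delta+o(N)$ & none & none\\\hline
$\sim N^\rho$ $(\rho>1)$ & none & $S_q$ & none\\\hline
\end{tabular}
\end{table}

\section{When does an extensive entropy yield thermodynamics?}

We say that $W$ \emph{grows rapidly} if
\begin{equation}\label{rapid}
\lim_{N\to\infty}\frac{W(\lfloor\lambda N\rfloor)}{W(N)}=\infty\qquad\text{for every }\lambda>1 .
\end{equation}
This is rapid variation in the sense of~\cite{BGT}. It holds for $N!$, $\mu^N$, $\nu^{N^\gamma}$ and $e^{(\ln N)^2}$, and it fails for $N^\rho$.

\begin{theorem}\label{T1}
A growth law admits a thermodynamical functional if and only if it grows rapidly. In that case:
\begin{itemize}
\item[(a)] every extensive functional of trace form is thermodynamical;
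\item[(b)] there is a continuous and concave one among them;
\item[(c)] any two thermodynamical functionals, each concave or of trace form and measured in the same units, differ by $o(N)$ uniformly on $\cP_{W(N)}$;
\item[(d)] every continuous concave thermodynamical functional is stable.
\end{itemize}
\end{theorem}

The proof starts from an exact expression for the largest possible discrepancy between (\ref{mic}) and (\ref{can}). Let $p_1^\downarrow\ge p_2^\downarrow\ge\cdots$ be the ordered probabilities, and put
\begin{equation}
\Sd(p)=\sum_ip_i^\downarrow\Lambda(i),\qquad D(n)=\sup_{p\in\cP_n}\big[S(p)-\Sd(p)\big].
\end{equation}
For logarithms and powers, such averages over the rank are familiar in coding and guessing problems~\cite{AO,Arikan}.

\begin{lemma}\label{L1}
For every entropic functional and every spectrum,
\begin{equation}\label{defect}
0\le\Gm-\Gc\le T\,D(W),
\end{equation}
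with equality on the right for $E_i=T\Lambda(i)$. Hence an extensive functional is thermodynamical if and only if $D(W(N))=o(N)$. If $S$ is concave or of trace form, then $S\ge\Sd$.
\end{lemma}

\begin{proof}
The uniform distribution on the $n$ lowest states has mean energy at most $E_n$, so $\Gc\le\Gm$. By rearrangement, $\Sd(p)\le\sum_ip_i\Lambda(i)$ for any labelling of the states. Therefore
\[
\sum_ip_iE_i-TS(p)\ge\sum_ip_i[E_i-T\Lambda(i)]-TD(W)\ge\Gm-TD(W).
\]
For $E_i=T\Lambda(i)$ we have $\Gm=0$ and $\Gc=-TD(W)$. This spectrum is $O(NT)$ when $S$ is extensive.

For a trace form, $S\ge\Sd$ follows from $p_i^\downarrow\le1/i$. For concave $S$, write
\begin{equation}\label{layers}
p^\downarrow=\sum_jw_ju_j,\qquad w_j=j\,(p_j^\downarrow-p_{j+1}^\downarrow)\ge0,\qquad\sum_jw_j=1 .
\end{equation}
Then $S(p)\ge\sum_jw_j\Lambda(j)\ge\sum_jw_j\Sd(u_j)=\Sd(p)$.
\end{proof}

\begin{lemma}\label{L2}
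Let $S$ have trace form, with $\Lambda$ unbounded and $\Lambda(2x)/\Lambda(x)\to1$. Then $D(n)=o(\Lambda(n))$.
\end{lemma}

\begin{proof}
Fix $K>1$ and take an ordered $p\in\cP_n$. For large $n$ we have $\Lambda(2x)\le2\Lambda(x)$ on $x\ge Kn$, and hence $\Lambda(x)/x\le2\Lambda(Kn)/(Kn)$ there. So the states with $p_i<1/(Kn)$ contribute at most $2\Lambda(Kn)/K$ to $S(p)$.

For the other states put $y_i=\max\{1,1/(Kp_i)\}\in[1,n]$. Uniformly in $i$ and $p$,
\[
\Lambda(1/p_i)\le\Lambda(Ky_i)\le\Lambda(y_i)+o(\Lambda(n)).
\]
Given $0\le v<\Lambda(n)$, consider those among these states which satisfy $\Lambda(i)\le v<\Lambda(y_i)$. If $j$ is the largest of their labels, each of them has $y_i>j$, that is, $p_i<1/(Kj)$. There are at most $j$ of them, so their total probability is at most $1/K$. Integration over $v$ gives
\[
\sum_ip_i\max\{\Lambda(y_i)-\Lambda(i),0\}\le\Lambda(n)/K .
\]
Altogether $D(n)\le(3/K+o(1))\Lambda(n)$, and $K$ is arbitrary.
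\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Necessity.} If (\ref{rapid}) fails, there are $\lambda>1$, $K<\infty$ and infinitely many $M$ such that $W(N)\le KW(M)$, where $N=\lfloor\lambda M\rfloor$. Let $S$ be extensive and put
\[
\Delta=\Lambda(W(N))-\Lambda(W(M))\sim(1-1/\lambda)N .
\]
In the system of size $N$, give energy $0$ to $W(M)$ states and energy $T\Delta$ to the rest. Then $\Gm=-T\Lambda(W(M))$. Using $u_{W(N)}$ in (\ref{can}) we obtain
\begin{equation}\label{twolevel}
\Gc\le T\Delta\,(1-1/K)-T\Lambda(W(N))=\Gm-T\Delta/K ,
\end{equation}
which violates (\ref{thermo}).

Assume (\ref{rapid}) from now on.

(a) Let $\Lambda$ be nondecreasing with $\Lambda(W(N))\sim N$. Then
\begin{equation}\label{inverse}
\Lambda(x)\sim N\qquad\text{for }W(N)\le x<W(N+1).
\end{equation}
For such $x$ and large $N$ we have $2x\le W(\lfloor\lambda(N+1)\rfloor)$. So $\limsup\Lambda(2x)/\Lambda(x)\le\lambda$ for every $\lambda>1$, that is,
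\begin{equation}\label{slow}
\Lambda(2x)/\Lambda(x)\to1 .
\end{equation}
Lemmas~\ref{L1} and~\ref{L2} now give (a).

(b) Let $\Lambda_0(x)=\min\{M:W(M)\ge x\}$. If $M=\Lambda_0(W(N))$, then $M\le N$ and $W(M)=W(N)$. By (\ref{rapid}) this forces $N<\lambda M$ for any $\lambda>1$ and large $N$. Hence $\Lambda_0(W(N))\sim N$, and $\Lambda_0$ satisfies (\ref{slow}). In particular, $\Lambda_0(x/t)\le\sqrt{2/t}\,\Lambda_0(x)$ for $0<t\le1$ and large $x$. By dominated convergence,
\[
\Lambda(x)\equiv\int_0^1\big[\Lambda_0(x/t)-\Lambda_0(1/t)\big]\,dt\sim\Lambda_0(x).
\]
This $\Lambda$ is nondecreasing and vanishes at $x=1$. Up to a term linear in $p$, the function $p\Lambda(1/p)$ equals $\int_0^p\Lambda_0(1/y)\,dy$, which is continuous and concave.

(c) By Lemma~\ref{L1}, each functional lies within $o(N)$ of its own $\Sd$. By (\ref{inverse}), the two functions $\Lambda$ are asymptotically equal. So the two functionals $\Sd$ differ by $o(N)$ on $\cP_{W(N)}$.

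(d) Ordering does not increase the $\ell^1$ distance. Hence, on $\cP_n$,
\[
|S(p)-S(p')|\le\Lambda(n)\|p-p'\|_1+D(n).
\]
Since $D$ is nondecreasing, Lemma~\ref{L1} and (\ref{inverse}) give $D(n)=o(\Lambda(n))$. This takes care of all large $n$, and uniform continuity takes care of the finitely many others.
\end{proof}

The theorem holds unchanged for quantum systems, with $W$ the dimension of the Hilbert space. Indeed, a density matrix with eigenvalues $p$ has mean energy at least $\sum_ip_i^\downarrow E_i$, so $\Gc$ is the same. In the classification of Hanel and Thurner~\cite{HT}, condition (\ref{slow}) corresponds to the exponent $c=1$. Typical sets for nonexponential growth laws are studied in~\cite{HCM}.

\subsection{What remains in the power-law class}

The obstruction (\ref{twolevel}) involves only a uniform distribution. It therefore persists if the mean energy is replaced by a normalized escort average. Counting states in a thin shell below $E$ does not help either, because it can only raise $\Gm$. A different objection to $q$-statistics, based on sampling, was raised in~\cite{LS}.

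The obstruction is not peculiar to two-level spectra. Let $W\propto N^\rho$ asymptotically, let $0\le E_i\le CN$, and suppose that $\Omega(Nu)/W$ tends to a continuous function $m(u)$. For any extensive $S$, (\ref{inverse}) gives $\Lambda(\Omega(Nu))/N\to m(u)^{1/\rho}$, uniformly in $u$. Fix $T>C$ and let $Nu_N$ minimize (\ref{mic}). Comparison with $E=CN$ gives $m(u_N)^{1/\rho}\ge1-C/T-o(1)$. By uniform continuity of $m$ there is then an $\eta>0$ such that, for large $N$, at least half of the states counted by $\Omega(Nu_N)$ have energy at most $N(u_N-\eta)$. The uniform distribution on the counted states yields
\begin{equation}
\Gc\le\Gm-\eta N/2 .
\end{equation}
An example is a chain of spins $\sigma_x\in\{0,\dots,\rho\}$ with the constraint $\sigma_x\le\sigma_{x+1}$ and energy $\sum_x\sigma_x$. There $m$ is the distribution function of a sum of $\rho$ independent uniform variables.

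A weaker Legendre structure does survive. Replace $E_n$ in (\ref{mic}) by the mean of the $n$ lowest energies, and call the result $\widetilde G_{\rm mic}$. Take $\Lambda=\ln_q$ with $0<q<1$, and define
\begin{equation}
\widetilde S(p)=\sum_ip_i^\downarrow\lambda_i,\qquad\text{where}\quad\lambda_1+\dots+\lambda_n=n\ln_qn .
\end{equation}
This is a $q$-analogue of Li's discrete layered entropy~\cite{Li}. The $\lambda_i$ increase, so $\widetilde S$ is a minimum of linear functions, and thus concave. In the notation of (\ref{layers}), $\widetilde S(p)=\sum_jw_j\ln_qj$. Minimizing over the weights $w_j$ shows that its canonical potential equals $\widetilde G_{\rm mic}$ exactly, for every spectrum.

The functional $S_q$ fails this weaker test as well. For $E_i=T\lambda_i$ we have $\widetilde G_{\rm mic}=0$, whereas the distribution $\frac12u_1+\frac12u_W$ gives $\Gc\le-(2^{-q}-\frac12-o(1))\,T\ln_qW$.

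\section{Can the entropy also be composable?}

Composability is the basic axiom of the theory of group entropies~\cite{Tempesta,TempJ}, and $S_\delta$ is set aside in~\cite{JJT} because it lacks this property. Enciso and Tempesta~\cite{ET} proved that $S_q$, including $S_{BG}$, is the only sufficiently regular composable functional of trace form. Outside the trace form there are composable extensive functionals for general growth laws~\cite{TempJ}. We now show that stability restricts them severely, whatever their form.

\begin{theorem}\label{T2}
Let $S$ be an unbounded and stable entropic functional which, on each $\cP_n$, is maximal at $u_n$. Suppose that $S$ is composable, with $\Phi$ nondecreasing in each argument. Then at least one of the following holds:
\begin{itemize}
\item[(i)] $S=\varphi(S_{BG})$ for a strictly increasing function $\varphi$;
\item[(ii)] there are $a,b>0$ such that $n^a\le\Lambda(n)\le n^b$ for all large $n$.
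\end{itemize}
\end{theorem}

Two ideas in the proof are borrowed. One is to extract an additive quantity from an order relation, as in~\cite{LY}. The other is to combine typical sequences with continuity, as in the uniqueness theorem for additive entanglement measures~\cite{DHR}. The difficulty here is that (\ref{stable}) controls errors only on the unknown scale $\Lambda$.

\begin{proof}
Put $H=S_{BG}/\ln2$ and $f(j)=\Lambda(2^j)$. The monotonicity of $\Phi$ means that
\begin{equation}\label{mono}
S(p)\le S(p')\ \text{ and }\ S(r)\le S(r')\quad\Longrightarrow\quad S(p\otimes r)\le S(p'\otimes r').
\end{equation}
In particular, $S(u_n\otimes r)\ge\Lambda(n)$ for every $r$. Fix $0<w<1/2$ with $\omega(2w)\le1/4$.

\medskip\noindent\emph{Step 1: an additive scale.}
The function $\Lambda$ is strictly increasing. Indeed, suppose that $\Lambda(n+1)\le\Lambda(n)$, and choose $k$ with $(n+1)^k\ge2n^k$. Then (\ref{mono}) gives $\Lambda(2n^k)\le\Lambda(n^k)$, and next $\Lambda(2^{j+1}n^k)\le\Lambda(2^jn^k)$ for all $j$. This would make $S$ bounded.

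Let $\nu(p)=\max\{n:\Lambda(n)\le S(p)\}$. By (\ref{mono}),
\[
\nu(p)\nu(r)\le\nu(p\otimes r)\le(\nu(p)+1)(\nu(r)+1)\le4\nu(p)\nu(r).
\]
By Fekete's lemma, $R(p)=\lim_kk^{-1}\log_2\nu(p^{\otimes k})$ exists. It is finite, nonnegative and additive, and $R(u_n)=\log_2n$. Since $S(p)\le S(p')$ implies $R(p)\le R(p')$, we have
\begin{equation}\label{order}
R(p)<R(p')\quad\Longrightarrow\quad S(p)<S(p').
\end{equation}

\medskip\noindent\emph{Step 2: the case $R=H$.}
Suppose that $H(p)=H(p')>0$. We can approximate $p$ by distributions on the same states with strictly smaller $H$. The functional $S$ is continuous by (\ref{stable}), so (\ref{order}) gives $S(p)\le S(p')$. Exchanging $p$ and $p'$ gives equality. Together with (\ref{order}), this proves (i). From now on we assume $R\ne H$ and prove (ii).

\medskip\noindent\emph{Step 3: there is $c_0>1$ such that}
\begin{equation}\label{seed}
f(2m)\ge c_0f(m)\qquad\text{for infinitely many }m .
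\end{equation}
Otherwise $f(2m)/f(m)\to1$, and therefore $f(km+k)/f(m)\to1$ for every $k$. Choose $k$ with $(1-w)^k\le w$. For $n=2^j$ let
\[
p=(1-w,\,w/n,\dots,w/n)\in\cP_{n+1}.
\]
It lies at distance $2w$ from $u_1$, so $S(p)\le\frac14f(j+1)=(\frac14+o(1))f(j)$.

Delete the entry $(1-w)^k$ from $p^{\otimes k}$ and renormalize. This moves the distribution by at most $2w$. The remaining entries come in groups of equal values whose sizes are multiples of $n$, so the result has the form $u_n\otimes r$. Hence
\[
S(p^{\otimes k})\ge f(j)-\tfrac14f(kj+k)=(\tfrac34+o(1))f(j).
\]
Define $m$ by $f(m)\le S(p)<f(m+1)$. By (\ref{mono}), $S(p^{\otimes k})\le f(km+k)$. As $j\to\infty$ we obtain $m\to\infty$ and $f(km+k)/f(m)\ge3+o(1)$, a contradiction.

\medskip\noindent\emph{Step 4: there are integers $A\ge1$, $B\ge2$ and numbers $\epsilon_\ell\to0$ such that, for large $\ell$,}
\begin{equation}\label{key}
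f(x+\ell)-f(x)\le\epsilon_\ell\,f(x+B\ell)\qquad\text{for all integers }x\ge A\ell .
\end{equation}
Take $p$ with $R(p)\neq H(p)$. After replacing it by a tensor power, we can find an integer $A\ge1$ with
\[
\min\{R(p),H(p)\}<A<A+1<\max\{R(p),H(p)\}.
\]
Choose $B\ge2$ so that $p$ has at most $2^B$ states.

Consider the strings of length $\ell$, drawn from the support of $p$, whose letter frequencies are within $\ell^{-1/4}$ of $p$. Their probability under $p^{\otimes\ell}$ tends to $1$. Group them by their frequencies. There are polynomially many groups, and by Stirling's formula each consists of $2^{\ell H(p)+o(\ell)}$ equally probable strings. Let $M_\ell$ be the size of the smallest group, and let $n_\ell=\max\{1,\lfloor M_\ell/\ell\rfloor\}$. Discard fewer than $n_\ell$ strings from each group, so that its size becomes a multiple of $n_\ell$. Let $r_\ell$ be $p^{\otimes\ell}$ conditioned on the strings that remain.

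Then $\|r_\ell-p^{\otimes\ell}\|_1\to0$. Moreover, $r_\ell$ has $u_{n_\ell}$ as a tensor factor, so $S(r_\ell)\ge\Lambda(n_\ell)$. It is supported on $n_\ell'=2^{\ell H(p)+o(\ell)}$ states, so $S(r_\ell)\le\Lambda(n'_\ell)$. It follows that
\[
R(r_\ell)=\ell H(p)+o(\ell),\qquad\text{whereas}\qquad R(p^{\otimes\ell})=\ell R(p).
\]
Now tensor both distributions with the uniform distribution on $2^{x-A\ell}$ states. Their distance is unchanged, and they live on at most $2^{x+B\ell}$ states. For large $\ell$, independently of $x$, one of them has $R<x$ and the other has $R>x+\ell$. By (\ref{order}), their entropies differ by at least $f(x+\ell)-f(x)$. Stability gives (\ref{key}), with $\epsilon_\ell=\omega(\|r_\ell-p^{\otimes\ell}\|_1)$.

\medskip\noindent\emph{Step 5: growth propagates.}
Let $c=c_0^{1/(2A)}$. Take $m$ satisfying (\ref{seed}), and put $\ell=\lfloor m/A\rfloor$. Choose $m$ so large that (\ref{key}) holds with $\epsilon_\ell\le(1-1/c)\,c^{-B}$. Write $f_j=f(m+j\ell)$ for $j\ge0$, and call $j$ \emph{steep} if $f_{j+1}\ge cf_j$.

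Since $2A\ell\ge m$, (\ref{seed}) shows that some $j<2A$ is steep. If $j$ is steep, then (\ref{key}) gives
\[
(1-1/c)f_{j+1}\le f_{j+1}-f_j\le\epsilon_\ell f_{j+B},
\]
so that $f_{j+B}\ge c^Bf_{j+1}$. Hence one of $j+1,\dots,j+B-1$ is steep as well. Steep indices thus recur forever, with gaps smaller than $B$. So $f$ grows at least exponentially, which is the lower bound in (ii).

For the upper bound, let $n'=\lceil(1-w)n\rceil$. Then $\|u_n-u_{n'}\|_1\le2w$, so $\Lambda(n)\le\frac43\Lambda(n')$. Iterating this inequality gives $\Lambda(n)\le n^b$ for some $b$ and all large $n$.
\end{proof}

\begin{corollary}[a gap between power laws and exponentials]\label{C1}
Let $S$ be concave, composable, stable and extensive for $W$. Then either $W(N)$ eventually lies between two positive powers of $N$, or $S=\varphi(S_{BG})$ and $N^{-1}\ln W(N)$ has a limit in $(0,\infty]$.
\end{corollary}

\begin{proof}
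A symmetric concave functional is Schur-concave, and in particular maximal at $u_n$. To check (\ref{mono}), let $S(p)\le S(p')$, with $p'$ ordered. The distribution $p_t'=(1-t)p'+tu_1$ majorizes $p'$, and by continuity $S(p'_t)=S(p)$ for some $t\in[0,1]$. Then $S(p\otimes r)=S(p'_t\otimes r)\le S(p'\otimes r)$. The second factor is treated in the same way. So Theorem~\ref{T2} applies, and its case (ii) gives the first alternative.

In case (i), take $3\le n'\le n$ and $t=\ln(n'/2)/\ln n$. The distribution $(1-t)u_1+tu_n$ has $S_{BG}\le t\ln n+\ln2=\ln n'$, and hence $S\le\Lambda(n')$. By concavity it also has $S\ge t\Lambda(n)$. Therefore
\[
\frac{\Lambda(n)}{\ln n}\le\frac{\Lambda(n')}{\ln(n'/2)} .
\]
Letting first $n\to\infty$ and then $n'\to\infty$, we see that $\Lambda(n)/\ln n$ has a limit $\kappa\in[0,\infty)$. By extensivity, $N^{-1}\ln W(N)\to1/\kappa$.
\end{proof}

\begin{corollary}[when BG is necessary]\label{C2}
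Suppose that $W(N)\le\mu^N$ for some $\mu$, as happens when each element has at most $\mu$ states. Let $S$ be continuous, concave, composable and thermodynamical. Then $N^{-1}\ln W(N)$ tends to a finite positive limit $1/\kappa$, and $S=\kappa S_{BG}+o(N)$ uniformly on $\cP_{W(N)}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T1}, $S$ is stable and $W$ grows rapidly, hence faster than every power. So the second alternative of Corollary~\ref{C1} holds, with $\kappa>0$ because $W\le\mu^N$. Since $\varphi$ is increasing and $\varphi(\ln n)\sim\kappa\ln n$, we have $\varphi(x)\sim\kappa x$. Finally, $S_{BG}\le N\ln\mu$.
\end{proof}

We next illustrate these results with a family of lattice models (Section~\ref{lattice}) and with black holes (Section~\ref{bh}).

\section{A classical lattice model with an exact index $\delta$}\label{lattice}

Theorem~\ref{T1} says that the two potentials agree. It does not say that they converge, which depends on the Hamiltonian. Here we prove convergence for a family of systems with local constraints and arbitrary local interactions.

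Fix integers $1\le k<d$. Place spins $\sigma_x=\pm1$ on $\{1,\dots,L\}^d$, so that $N=L^d$. Call a configuration admissible if the product of the spins at the corners of every elementary $(k+1)$-dimensional cube is $+1$. For $d=2$ and $k=1$ these are the ground states of the square plaquette model.

To count them, write $\sigma=(-1)^\tau$ and expand $\tau$ modulo $2$ in the basis $\chi_y(x)=\prod_i\mathbf 1[x_i\ge y_i]$. The function $\chi_y$ depends only on the coordinates in $J(y)=\{i:y_i>1\}$. Its coefficient is the sum of $\tau$ over the elementary cube with directions $J(y)$ and top corner $y$. The constraints make this coefficient vanish when $|J(y)|>k$. Conversely, any function of at most $k$ coordinates satisfies the constraints. Thus
\begin{equation}\label{count}
\log_2W=\sum_{j=0}^k\binom dj(L-1)^j\sim\binom dkN^{k/d},
\end{equation}
and $S_\delta$ is extensive for $\delta=d/k$. Equivalently, the admissible configurations are those of the form
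\begin{equation}\label{param}
\sigma_x=\prod_{I}a_I(x_I).
\end{equation}
Here $I$ runs over the $k$-element subsets of $\{1,\dots,d\}$, $x_I$ lists the corresponding coordinates, and the signs $a_I(x_I)$ are arbitrary. The map $a\mapsto\sigma$ is a group homomorphism, and by (\ref{count}) its kernel has $2^{O(L^{k-1})}$ elements.

Let $\mathcal H$ be any translation-invariant Hamiltonian of finite range. That is, $\mathcal H$ is the sum of those translates of a fixed function of finitely many spins which fit in the box. The count $\Omega$ refers to admissible configurations.

\begin{theorem}\label{T3}
There is a nondecreasing right-continuous function $\Sigma(u)$, with values in $\{-\infty\}\cup[0,\infty)$, such that $L^{-k}\ln\Omega(Nu)\to\Sigma(u)$ at all its points of continuity. For $S_\delta$ with $\delta=d/k$, and every fixed $T>0$,
\begin{equation}\label{limit}
\lim_{L\to\infty}\frac{\Gc}{N}=\min_{u:\ \Sigma(u)\ge0}\big[u-Ts(u)\big],\qquad s(u)=\Sigma(u)^{d/k}.
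\end{equation}
\end{theorem}

The proof adapts the weak regularity argument of Frieze and Kannan~\cite{FK}, in the spirit of the large-deviation theory of dense graphs~\cite{CV}.

\begin{proof}
The main point is that, for $u<u'$,
\begin{equation}\label{claim}
\limsup_LL^{-k}\ln\Omega(Nu)\le\liminf_LL^{-k}\ln\Omega(Nu').
\end{equation}

\noindent\emph{Blocking.}
Cut the box into blocks of side $\ell$, labelled by $y\in\{1,\dots,n\}^d$ with $n=\lfloor L/\ell\rfloor$. By (\ref{param}), the spins in block $y$ are determined by variables $b_I(y_I)$ with values in $\mathcal A=\{\pm1\}^{\ell^k}$. Keeping only the interactions inside blocks changes $\mathcal H/N$ by at most $C(1/\ell+\ell/L)$, and leaves
\[
e_n(b)=n^{-d}\sum_y\psi\big((b_I(y_I))_I\big),
\]
with $\psi$ independent of $n$. Only $O(\ell L^{k-1})$ of the signs $a_I$ are left out. Let $Z_n(v)$ be the number of arrays $b$ with $e_n(b)\le v$. Taking $\ell$ fixed but large, we see that (\ref{claim}) follows from
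\begin{equation}\label{claim2}
\limsup_nn^{-k}\ln Z_n(v)\le\liminf_nn^{-k}\ln Z_n(v')\qquad(v<v').
\end{equation}

\noindent\emph{Continuity of the energy.}
A \emph{profile} $\pi$ assigns a distribution $\pi_I(z,\cdot)$ on $\mathcal A$ to each $I$ and each $z\in\{1,\dots,n\}^k$. Let $e_n(\pi)$ be the mean of $e_n$ when the $b_I(z)$ are independent with these laws. An array $b$ is itself a deterministic profile. For functions of $z$ define
\[
\|F\|_\square=\max_Q\Big|n^{-k}\sum_{z\in Q}F(z)\Big|.
\]
The maximum is over sets $Q=Q_1\cap\dots\cap Q_k$ such that membership in $Q_j$ does not depend on $z_j$. There are at most $2^{kn^{k-1}}$ such sets. We have
\begin{equation}\label{counting}
|e_n(\pi)-e_n(\pi')|\le C'\max_{I,\ c\in\mathcal A}\|\pi_I(\cdot,c)-\pi'_I(\cdot,c)\|_\square ,
\end{equation}
with $C'$ independent of $n$. To see this, expand $e_n$ over the values of the block variables, change one $\pi_I$ at a time, and fix the coordinates of $y$ outside $I$. Each of the other factors takes values in $[0,1]$ and is independent of at least one coordinate in $I$. Writing each factor as an average of the indicators of its level sets expresses their product as an average of indicators of sets $Q$.

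\medskip\noindent\emph{Few classes.}
Fix $\epsilon>0$ with $v+2C'\epsilon<v'$. Let $F$ take values in $[0,1]$, and start from $F_0=0$. As long as $\|F-F_0\|_\square>\epsilon$, adding a suitable $\pm\epsilon\mathbf 1_Q$ to $F_0$ lowers the mean square of $F-F_0$ by at least $\epsilon^2$. The process stops within $\epsilon^{-2}$ steps, so it has $e^{O(n^{k-1})}$ possible outcomes.

Suppose that $Z_n(v)>0$, and apply this procedure to all the functions $\mathbf 1[b_I(\cdot)=c]$. Some set $\mathcal C$ of arrays with $e_n\le v$ shares the same outcomes and satisfies
\[
\ln|\mathcal C|\ge\ln Z_n(v)-O(n^{k-1}).
\]
Let $\pi$ be the average of the profiles in $\mathcal C$. It is within $2\epsilon$ of each of them in the sense of (\ref{counting}), so $e_n(\pi)<v'$. The $\pi_I(z,\cdot)$ are the marginals of the uniform law on $\mathcal C$. By subadditivity,
\[
\mathsf s\equiv n^{-k}\sum_{I,z}S_{BG}(\pi_I(z,\cdot))\ge n^{-k}\ln|\mathcal C| .
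\]

\noindent\emph{Passing to larger boxes.}
For $n'\to\infty$, draw independent variables $b'_I(z)$, $z\in\{1,\dots,n'\}^k$, from the periodic extension of $\pi$. The mean of $e_{n'}(b')$ tends to $e_n(\pi)$. Its variance is $O(n'^{-k})$, because two of its terms are independent unless they share some $y_I$. By the law of large numbers, $-n'^{-k}\ln\Pr(b')\to\mathsf s$ in probability. So a set of probability tending to $1$ consists of arrays with $e_{n'}\le v'$, each of probability at most $e^{-n'^k(\mathsf s-o(1))}$. Hence
\[
\liminf_{n'}n'^{-k}\ln Z_{n'}(v')\ge\mathsf s\ge n^{-k}\ln Z_n(v)-O(1/n).
\]
This proves (\ref{claim2}), and with it (\ref{claim}).

\medskip\noindent\emph{Conclusion.}
Let $\Sigma$ be the right-continuous version of the left side of (\ref{claim}). Then (\ref{claim}) gives convergence at its points of continuity, which are dense. Using these points in (\ref{mic}), and then right continuity, gives $\limsup\Gm/N\le u-Ts(u)$ whenever $\Sigma(u)\ge0$.

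Conversely, take a subsequence along which $\Gm/N$ tends to its lower limit and the minimizing energies per site tend to some $u_*$. At every point of continuity $u>u_*$ we have $\Sigma(u)\ge0$, and that lower limit is at least $u_*-Ts(u)$. Letting $u\downarrow u_*$ proves (\ref{limit}) for $\Gm$. Lemmas~\ref{L1} and~\ref{L2} transfer it to $\Gc$.
\end{proof}

The theorem applies equally to $\mathcal H-hM$, where $M$ is the magnetization. The limit $g(T,h)$ is concave, being a limit of concave functions. At finite $L$, the equilibrium values $(-S_\delta/N,-\langle M\rangle/N)$ form a supergradient of $\Gc/N$. They therefore converge to the gradient of $g$ wherever it exists. At such points the limiting densities of energy, entropy and magnetization satisfy
\begin{equation}
g=u-Ts-hm,\qquad s=-\frac{\partial g}{\partial T},\qquad m=-\frac{\partial g}{\partial h}.
\end{equation}
This is the Legendre relation put forward in~\cite{TC}, with $\theta=0$. It is here derived from a local Hamiltonian, for every rational $\delta>1$.

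For an explicit case, let $\mathcal H$ be the number of elementary $k$-dimensional cubes with spin product $-1$, and put $r=\binom dk$. By the constraints, the product on a cube with directions $I$ does not depend on the coordinates outside $I$. So $\mathcal H$ is $L^{d-k}$ times the number of nonzero coefficients among the $r(L-1)^k$ free ones with $|J(y)|=k$. Binomial counting gives
\begin{equation}
s(u)=\Big[u\ln\frac ru+(r-u)\ln\frac r{r-u}\Big]^{d/k}\qquad(0\le u\le r/2),
\end{equation}
and $s$ is constant for $u\ge r/2$. Since $s(u)/u\to0$ as $u\to0$, the energy density vanishes below $T_c=\min_{u>0}u/s(u)>0$. At $T_c$ it jumps to a positive value.

\section{On the entropies proposed for black holes}\label{bh}

If a black hole is regarded as a three-dimensional system, the area law~\cite{Bekenstein} places it in the stretched-exponential class with $\gamma=2/3$. The model of Section~\ref{lattice} with $d=3$ and $k=2$ has this same counting. Two kinds of extensive functional have been proposed for this class. One is $S_\delta$ with $\delta=1/\gamma$~\cite{TC13}. The other is the composable family~\cite{TempJ,TsJ,JJT}
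\begin{equation}
S_{\alpha,\gamma}(p)=\Big[\frac{\ln\sum_ip_i^\alpha}{1-\alpha}\Big]^{1/\gamma},\qquad S_{1,\gamma}=(S_{BG})^{1/\gamma}.
\end{equation}
They all coincide at equal probabilities, but the preceding results tell them apart. Let $0<\gamma<1$ and $\delta=1/\gamma$.

By Theorem~\ref{T1}, $S_\delta$ is thermodynamical, and every concave thermodynamical functional equals it up to units and $o(N)$.

For $\alpha\ge1$, the monotonicity of the R\'enyi entropy in $\alpha$ and Jensen's inequality give $S_{\alpha,\gamma}\le(S_{BG})^\delta\le S_\delta$. By Lemma~\ref{L1}, these functionals are thermodynamical too. In the sense of (\ref{thermo}), this answers the question raised in~\cite{TsJ} about $S_{1,\gamma}$. However, they violate concavity by an extensive amount: on $p=\frac12u_1+\frac12u_W$ their value is at most $(2^{-\delta}+o(1))\Lambda(W)$.

For $0<\alpha<1$, the same $p$ has R\'enyi entropy $\ln W-O(1)$. Then $S_{\alpha,\gamma}(p)\sim\Lambda(W)$, whereas $\Sd(p)\le\frac12\Lambda(W)$. By Lemma~\ref{L1}, these functionals are not thermodynamical. These statements refer to ordinary averages. Passing to escort averages of order $\alpha$ amounts to replacing $\alpha$ by $1/\alpha$.

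Corollary~\ref{C1} shows that no other choice can be extensive, concave, composable and stable at once. It is sharp, in that any two of the last three properties can be combined with extensivity:
\begin{itemize}
\item The functional of Theorem~\ref{T1}(b) is concave and stable.
\item The functional $(S_{BG})^\delta$ is composable. It is stable because $S_{BG}$ is, and because $|x^\delta-y^\delta|\le\delta(\ln n)^{\delta-1}|x-y|$ on $[0,\ln n]$.
\item The functional $(\delta+\ln Y)^\delta-\delta^\delta$, with $Y=(\sum_i\sqrt{p_i})^2$, is composable because $\ln Y$ is additive. It is concave because it is an increasing concave function of the concave quantity $Y\ge1$.
\end{itemize}

\section{Final remarks}

Extensivity alone does not guarantee that counting states and optimizing an entropy lead to the same thermodynamics. The two can be made to agree for all spectra exactly when $W$ grows rapidly, and the growth law then fixes the concave entropy at leading order. This proves the thesis of~\cite{TC} in the stretched-exponential class and well beyond it. In the power-law class only a weaker Legendre structure is available, and $S_q$ does not provide it. If concavity and composability are both required as well, then for systems with at most exponentially many states the BG entropy is necessary.

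These results concern systems specified by a set of admissible states and its energy spectrum. They do not address two other topics of~\cite{TC}, namely the quasistationary dynamics of long-range rotators and the block entropy of a single quantum ground state. Nor do they say which dynamics would bring a system to the distribution that minimizes (\ref{can}). For the models of Section~\ref{lattice}, that seems to us the natural next question.

\end{document}
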